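# The critical mass of a quasilinear chemotaxis model with indirect signal production in arbitrary domains

Claude

*Autonomous unpublished manuscript*

## 1. Introduction and results

Let $\Omega\subset\mathbb R^d$, $d\ge3$, be a smooth bounded domain. Put
$$m=2-\frac2d,\qquad p=\frac1{m-1}=\frac d{d-2},\qquad D(z)=m(1+z)^{m-1}.$$
We study
$$u_t=\operatorname{div}(D(u)\nabla u-u\nabla v),\qquad -\Delta v+v=w,\qquad w_t=u-w,\tag{1}$$
with homogeneous Neumann conditions for $u$ and $v$. Initial data are nonnegative pairs $(u^0,w^0)\in W^{1,q}(\Omega)\times L^\infty(\Omega)$, $q>2d$, and their *mass* is $M=\int u^0>0$.

Let $E$ be the Newton kernel. The constant $M_c$ is the optimal one in the inequality of [BCL],
$$\frac12\int_{\mathbb R^d}h\,(E*h)\le p\left(\frac{\|h\|_1}{M_c}\right)^{2/d}\|h\|_m^m.\tag{2}$$
Write $K=(1-\Delta_N)^{-1}$, and define $\phi$ by $\phi''(z)=D(z)/z$ and $\phi(1)=\phi'(1)=0$. The Lyapunov functional of (1) is
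$$\mathcal L(u,w)=\int\phi(u)-\int uv+\tfrac12\|v\|_{H^1}^2,\qquad v=Kw.$$

**Known results.** The best result for (1) is due to Laurençot and Walker [LW2] and concerns radial solutions in a ball. These are bounded if $M<M_c$. If $M>M_c$, there are radial data of arbitrarily negative energy, and those of sufficiently negative energy give unbounded solutions. Nonradial solutions, the mass $M_c$ itself, and the behaviour of unbounded solutions are not treated.

For the Jäger–Luckhaus variant of (1), the same theorem is proved in [LW1]. For that variant, Fuest, Lankeit and Tanaka [FLT] had obtained boundedness in general domains for small mass, and exponential growth for specially prepared radial data of large mass. In two dimensions with linear diffusion, the thresholds are $8\pi$ for radial solutions [TW] and $4\pi$ in general [L], and Soga [So] proved concentration of radial solutions along a sequence of times.

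**New results.** We determine the threshold in every smooth bounded domain, with no symmetry assumption and no exceptional supercritical masses.

Let $H$ be the sum of the principal curvatures of $\partial\Omega$, positive for a ball. Let $X_{M,L}$ be the set of strictly positive data in $C^{2,1/2}(\bar\Omega)\times C^{0,1/2}(\bar\Omega)$ with mass $M$, $\partial_\nu u^0=0$ and $\mathcal L<-L$. It is open in a closed affine subspace, so it is a Baire space.

**Theorem 1.** *All solutions of (1) are global.*

1. *If $M<M_c/2$, every solution of mass $M$ is bounded.*
2. *For every $M>M_c/2$ there are unbounded solutions of mass $M$.*
3. *If $H>0$ on $\partial\Omega$, there are also unbounded solutions of mass $M_c/2$.*

*More precisely, $X_{M,L}\ne\emptyset$ for all $M\ge M_c/2$ and all $L$. In cases 2 and 3 there is $L=L(\Omega,M)$ with the following property. If $M\notin\{jM_c/2:j=2,3,\dots\}$, every datum with $\mathcal L<-L$ gives an unbounded solution. For the remaining masses, this holds for a residual, hence dense, subset of $X_{M,L}$.*

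We also complete the radial theory.

**Theorem 2.** *Let $\Omega=B_R$ and consider radial solutions.*

1. *If $M\le M_c$, every solution is bounded.*
2. *Every unbounded solution collapses completely, at an exponential rate: $u(t)\rightharpoonup M\delta_0$ as $t\to\infty$, and there are $c,C>0$ such that*
$$ce^{ct}\le\|u(t)\|_\infty\le Ce^{Ct}\qquad(t\ge0).$$

Thus, in a ball, all solutions of mass $M$ are bounded if and only if $M<M_c/2$. By Theorem 2 and [LW2], all radial solutions of mass $M$ are bounded if and only if $M\le M_c$. The only case Theorem 1 leaves undecided is $M=M_c/2$ in a domain whose mean curvature vanishes somewhere.

**Methods and credit.** Comparing the energy with that of steady states is the strategy of Horstmann and Wang [HW]. Our blow-up analysis rests on the classification of Wang and Ye [WY]. Mean curvature enters as it does in critical Neumann problems [AM]. At the masses $jM_c/2$, $j\ge2$, we show that steady states of low energy are unstable and that generic solutions avoid them. This follows the stable-manifold ideas of Henry [He]; Choi and Seo [CS] recently used instability to obtain generic singularity formation for the two-dimensional Keller–Segel system. Theorem 2 uses comparison for cumulative masses, as in [TW, FLT], with new barriers that accommodate the term $+v$ in (1).

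## 2. Preliminaries

### Solutions and energy

We use the standard local theory [A]. See [LW2, Theorem 2.1], and [LW1, §3] for the argument in a general domain. There is a unique maximal strong solution, with
$$u\in C([0,T);W^{1,q})\cap C((0,T);W^{2,q})\cap C^1((0,T);L^q),\qquad w\in C^1([0,T);L^\infty).$$
It continues as long as $u$ stays bounded. Mass and radial symmetry are preserved, $u>0$ for $t>0$, and $\|w(t)\|_1\le\max(M,\|w^0\|_1)$. By parabolic regularity [Li], the set $\{u(t):t\ge1\}$ is precompact in $C^1(\bar\Omega)$ if the solution is bounded.

Set $\mathcal F(u)=\int\phi(u)-\frac12\int uKu$. Direct computation gives
$$\mathcal L=\mathcal F(u)+\tfrac12\|Ku-v\|_{H^1}^2,\qquad
-\frac{d\mathcal L}{dt}=\mathcal D:=\int u|\nabla(\phi'(u)-v)|^2+\|Ku-v\|_{H^1}^2.\tag{3}$$

As $z\to\infty$, we have $\phi'(z)=mpz^{m-1}+c_0+O(z^{m-2})$ for some constant $c_0$. Define
$$f(s)=(\phi')^{-1}(s+c_0),\qquad F(s)=\left(\frac{s_+}{mp}\right)^p.$$
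Then
$$|\phi(z)-pz^m|\le C(1+z),\qquad |f-F|\le C,\qquad f(s)\le Ce^{cs}\quad(s\le0).\tag{4}$$
A *steady state* is a positive continuous function $u$ with $u=f(Ku-\mu)$ for some $\mu\in\mathbb R$.

### The Green function

The Gaussian bounds for the Neumann heat kernel [GS], together with elliptic estimates, show that the kernel $G$ of $K$ satisfies
$$c|x-y|^{2-d}\le G(x,y)\le C|x-y|^{2-d},\qquad|\nabla_xG(x,y)|\le C|x-y|^{1-d}.\tag{5}$$
Hence
$$\|Kh\|_\infty\le C\|h\|_1^{2/d}\|h\|_\infty^{1/p},\qquad \|\nabla Kh\|_\infty\le C\|h\|_1^{1/d}\|h\|_\infty^{1-1/d}.\tag{6}$$

Suppose that $x_n\in\bar\Omega$, $\ell_n\to0$, and $(\Omega-x_n)/\ell_n$ converges to a half-space. Let $y^*$ denote the reflection of $y$ in its boundary. Then
$$\ell_n^{d-2}G(x_n+\ell_nx,x_n+\ell_ny)\to E(x-y)+E(x-y^*)\tag{7}$$
locally uniformly off the diagonal, together with $x$-gradients. If the limit domain is $\mathbb R^d$, the second term is absent. Indeed, (5) and Schauder estimates give compactness, and every limit is the unique decaying solution of the limiting Neumann problem with source $\delta_y$.

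### Boundary charts

Let $x_0\in\partial\Omega$ have principal curvatures $\kappa_i$. Parametrize $\partial\Omega$ as a graph $\gamma(\eta')$ over its tangent plane at $x_0$, using principal directions. With $\mathbf n$ the inner normal, put
$$\Phi(\eta)=\gamma(\eta')+\big(\eta_d+\tfrac12H(x_0)\eta_d^2\big)\mathbf n(\gamma(\eta')),\qquad\eta_d\ge0.$$
The pulled-back metric $\mathsf g$ has $\mathsf g_{id}=0$ for $i<d$, so the Neumann condition reads $\partial_{\eta_d}=0$. Uniformly in $x_0$, the Jacobian $J$ and the metric satisfy
$$J=1+O(|\eta|^2),\qquad J\mathsf g^{-1}=I+2\eta_dA+O(|\eta|^2),\tag{8}$$
where $A=\operatorname{diag}(\kappa_1,\dots,\kappa_{d-1},-H(x_0))$.

Let $c_d=\frac1{d+1}\int_{S^{d-1}}|\omega_d|$. Then $\int|\omega_d|\omega_i^2=c_d$ for $i<d$ and $\int|\omega_d|^3=2c_d$. Therefore
$$\int_{S^{d-1}}|\omega_d|\,A\omega\cdot\omega=-c_dH(x_0).\tag{9}$$
We fix a radial cutoff $\chi$, equal to $1$ near $0$ and supported where the charts are defined.

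### The bubble

By [WY, Theorem 1], every $C^2$ solution of $-\Delta Y=F(Y)$ in $\mathbb R^d$ with $0<\int F(Y)<\infty$ is radially decreasing about some point. It is unique up to translations and the scaling $Y\mapsto aY(a^{1/(d-2)}\,\cdot)$. Its mass $\int F(Y)$ equals $M_c$; see [BCL] and [LW2, §3].

Let $Y$ be the solution centred at $0$ with $Y(\infty)=-1$. Put $U=F(Y)$, with support $\bar B_{r_*}$, and $V=Y+1=E*U$. Testing $\nabla U^m=U\nabla V$ with $y$ gives
$$p\int U^m=\tfrac12\int UV=\tfrac12\int|\nabla V|^2.\tag{10}$$
The scaling derivative $\Psi=y\cdot\nabla Y+(d-2)Y$ satisfies
$$F'(Y)\Psi=\operatorname{div}(yU),\qquad E*(F'(Y)\Psi)=\Psi+d-2.\tag{11}$$
We include a proof of the following standard nondegeneracy property.

**Lemma 3.** *If $W$ is continuous and $W=E*(F'(Y)W)$, then $W=\xi\cdot\nabla Y$ for some $\xi\in\mathbb R^d$.*

*Proof.* A spherical harmonic coefficient $W_l(r)$ of degree $l$ is bounded at $0$, is $O(r^{2-d-l})$ at infinity, and solves
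$$-W_l''-\frac{d-1}rW_l'+\frac{l(l+d-2)}{r^2}W_l=F'(Y)W_l.$$
The solutions bounded at $0$ form a line. For $l=0$ this line is spanned by $\Psi$, which does not decay. For $l=1$ it is spanned by $\zeta=-Y'>0$.

For $l\ge2$, a nonzero solution may be taken positive near $0$. As long as it stays positive,
$$\big(r^{d-1}(W_l'\zeta-W_l\zeta')\big)'=\big(l(l+d-2)-(d-1)\big)r^{d-3}W_l\zeta>0.$$
So $W_l/\zeta$ is positive and increasing on $(0,\infty)$. Since $\zeta=cr^{1-d}$ for large $r$, this contradicts the decay of $W_l$. ∎

### Basic dynamics

**Lemma 4.**

1. *Every solution is global, and $\|u(t)\|_\infty\le Ce^{Ct}$.*
2. *If $\sup_t\|u(t)\|_m<\infty$, the solution is bounded.*
3. *For a bounded solution there are $t_n\to\infty$ and a steady state $u_*$ of mass $M$ such that $u(t_n)\to u_*$ in $C^1(\bar\Omega)$ and $\mathcal L(t)\downarrow\mathcal F(u_*)$.*

*Proof.* 1. We have $v_t=Ku-v\ge-v$. Hence $\bar u=f\big(v+C+\int_0^t\|v\|_\infty\big)$ is nondecreasing in time. Its flux $D(\bar u)\nabla\bar u-\bar u\nabla v$ vanishes. For large $C$, comparison in the scalar equation for $u$ gives $u\le\bar u$.

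Let $y=1+\|w^0\|_\infty+\int_0^t\|u\|_\infty$, so that $\|w\|_\infty\le y$. Put $z=y+\big(\int_0^ty^{1/p}\big)^p$. By (4) and (6), $\|u\|_\infty=y'\le Cz$. Young's inequality then gives $z'\le Cz$.

2. Fix $s>d$ and put $z=u^{(s+m-1)/2}$. Since $-\Delta v\le w$,
$$\frac d{dt}\int u^s+c\|\nabla z\|_2^2\le(s-1)\int u^sw,\qquad \frac d{dt}\int w^{s+1}+\int w^{s+1}\le\int u^{s+1}.$$
Thus $y=\int u^s+\int w^{s+1}$ satisfies
$$y'+\tfrac12y+c\|z\|_{H^1}^2\le C\int u^{s+1}+C.$$
By the Hölder and Sobolev inequalities,
$$\int u^{s+1}\le k^sM+C\Big(\int_{\{u>k\}}u\Big)^{2/d}\|z\|_{H^1}^2.$$
The $L^m$ bound lets us absorb the last term for large $k$. So $y$ is bounded, and hence so is $\|\nabla v\|_\infty$. Alikakos–Moser iteration now bounds $u$, and therefore $w$ and $v$.

3. By (3), $\mathcal D(t_n)\to0$ along some sequence $t_n\to\infty$. A subsequential limit $u_*$ satisfies $D(u_*)\nabla u_*=u_*\nabla Ku_*$, and $\mathcal L(t_n)\to\mathcal F(u_*)$. The function $\phi'(u_*)-Ku_*$ is constant on each component of $\{u_*>0\}$. Since $\phi'(0+)=-\infty$, such a component is closed, so it is all of $\bar\Omega$. ∎

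## 3. The energy threshold

**Lemma 5.** *For every $\delta>0$ and all $h\ge0$,*
$$\frac12\int hKh\le(1+\delta)\,p\left(\frac{2\|h\|_1}{M_c}\right)^{2/d}\|h\|_m^m+C_\delta\|h\|_1^2.$$

*Proof.* There is $r_1>0$ such that, in every boundary chart,
$$G(\Phi(\eta),\Phi(\zeta))\le(1+\delta)\big(E(\eta-\zeta)+E(\eta-\zeta^*)\big)\qquad(|\eta|,|\zeta|\le r_1).$$
Otherwise, rescaling by $|\eta-\zeta|$ would contradict (7). Likewise, $G(x,y)\le(1+\delta)E(x-y)$ near the diagonal over any compact subset of $\Omega$.

Apply (2), using the even extension of $h\circ\Phi$ near the boundary. For some $r>0$, this proves the inequality for all $h$ supported in a ball of radius $r$, with factor $1+O(\delta)$ and with no remainder term.

For general $h$, apply this to $h\mathbf 1_{B(a,r)}$, integrate over $a\in\mathbb R^d$, and divide by $|B_r|$. The left side becomes $\frac12\iint\vartheta(x-y)G(x,y)h(x)h(y)$, where $\vartheta\ge0$ is continuous and $\vartheta(0)=1$. Since $G\le(1+\delta)\vartheta G+C_\delta$, the lemma follows after renaming $\delta$. ∎

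If $M<M_c/2$, then (3), (4) and Lemma 5 bound $\|u(t)\|_m$. By Lemma 4, this proves part 1 of Theorem 1.

**Lemma 6.** *If $M\ge M_c/2$, then $X_{M,L}\neq\emptyset$ for every $L$.*

*Proof.* Choose $x_0\in\partial\Omega$ with $H(x_0)>0$, for example a point farthest from the origin. In the chart at $x_0$, define
$$u_\varepsilon=J^{-1}\varepsilon^{-d}U(\eta/\varepsilon),\qquad z_\varepsilon=\chi(\eta)\varepsilon^{2-d}V(\eta/\varepsilon).$$
Then $\int u_\varepsilon=M_c/2$, and
$$\int u_\varepsilon z_\varepsilon=\frac{\varepsilon^{2-d}}2\int UV,\qquad\int\phi(u_\varepsilon)=\frac{p\,\varepsilon^{2-d}}2\int U^m+O(1+\varepsilon^{4-d}).$$
Since $z_\varepsilon$ is radial in $\eta$, (8) and (9) give
$$\|z_\varepsilon\|_{H^1}^2\le\frac{\varepsilon^{2-d}}2\int|\nabla V|^2-c\int_\varepsilon^1r^{2-d}\,dr+C\int_\varepsilon^1r^{3-d}\,dr.$$
Now use
$$\mathcal F(u_\varepsilon)\le\int\phi(u_\varepsilon)-\int u_\varepsilon z_\varepsilon+\tfrac12\|z_\varepsilon\|_{H^1}^2.$$
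The terms of order $\varepsilon^{2-d}$ cancel by (10). The integral $\int_\varepsilon^1r^{2-d}dr$ diverges and dominates all the errors, so $\mathcal F(u_\varepsilon)\to-\infty$.

Adding a constant to reach mass $M$ raises $\mathcal F$ by at most a bounded amount, by (4). Finally, apply the Neumann heat semigroup for a short time and take $w^0=u^0$. ∎

## 4. Steady states of low energy

Call a steady state $u$ *unstable* if there is $h\in L^2$ with $\int h=0$ and $\int\phi''(u)h^2<\int hKh$.

**Proposition 7.** *Let $u_n$ be steady states of mass $M$ with $\mathcal F(u_n)\to-\infty$. Then $M=jM_c/2$ for an integer $j\ge1$. If $j=1$, then $H$ vanishes somewhere on $\partial\Omega$. If $j\ge2$, infinitely many $u_n$ are unstable.*

*Proof.* Write $v_n=Ku_n$, $u_n=f(v_n-\mu_n)$ and $\hat u_n=F(v_n-\mu_n)$. We pass to subsequences freely.

**Step 1: there is only one length scale.** The energy assumption forces $\lambda_n:=\|u_n\|_\infty^{1/d}\to\infty$. By (6),
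$$v_n\le C\lambda_n^{d-2},\qquad|\nabla v_n|\le C\lambda_n^{d-1}.$$
At a maximum point $x_n$ of $u_n$ we have $v_n-\mu_n\ge c\lambda_n^{d-2}$. Hence $\mu_n\le C\lambda_n^{d-2}$, and $u_n\ge c\lambda_n^d$ on $\Omega\cap B(x_n,c/\lambda_n)$. By (5),
$$v_n(x)\ge c(\lambda_n^{-1}+|x-x_n|)^{2-d}.$$
If $\liminf\mu_n\lambda_n^{2-d}\le0$, Fatou's lemma would make $\int\hat u_n$ unbounded, because $(1+|y|)^{-d}$ is not integrable on a half-space. This contradicts (4). So $\mu_n$ is comparable to $\lambda_n^{d-2}$. Put $\varepsilon=\varepsilon_n=\mu_n^{-1/(d-2)}$.

**Step 2: decomposition into bubbles.** By (5) and (6), for every $R_0>0$,
$$\varepsilon^{d-2}v_n(x)\le CR_0^{2-d}+C\Big(\int_{\Omega\cap B(x,R_0\varepsilon)}u_n\Big)^{2/d}.$$
Fix $R_0$ large. Each point of $S_n=\{v_n\ge\mu_n/2\}$ then has mass at least $c$ within distance $R_0\varepsilon$. So a bounded number of balls of radius $2R_0\varepsilon$ cover $S_n$.

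After merging balls, we obtain a fixed $R>r_*$ and a fixed number of balls $B(x_n^i,R\varepsilon/2)$ that cover $S_n$ and each meet it. We may arrange that $|x_n^i-x_n^l|/\varepsilon\to\infty$ for $i\ne l$, and that each centre is of one of two kinds:

- a boundary centre, $x_n^i\in\partial\Omega$; we set $\theta_i=\frac12$ and let $\Phi_n^i$ be the boundary chart;
- an interior centre, $\operatorname{dist}(x_n^i,\partial\Omega)/\varepsilon\to\infty$; we set $\theta_i=1$ and $\Phi_n^i(\eta)=x_n^i+\eta$.

Outside $S_n$ we have $u_n\le Ce^{-c\mu_n}$. With (4), this gives
$$\|u_n-\hat u_n\|_\infty\le C,\qquad\|u_n-\hat u_n\|_1\le C\varepsilon^d.\tag{12}$$

Define $Y_n^i(y)=\varepsilon^{d-2}v_n(\Phi_n^i(\varepsilon y))-1$, extended evenly in $y_d$ for a boundary centre. By elliptic estimates, $Y_n^i$ converges in $C^1_{\rm loc}(\mathbb R^d)$ to a solution of $-\Delta Y^i=F(Y^i)$. This limit is at least $-\frac12$ somewhere. By (5) and (12), it tends to $-1$ at infinity. So it is a translate of $Y$. In the boundary case, evenness places its centre on $\{y_d=0\}$.

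After moving the centres by $O(\varepsilon)$ and enlarging $R$, we have $Y_n^i\to Y$. By (8) and (12),
$$M=\sum_i\theta_i\int_{B_R}F(Y_n^i)+O(\varepsilon^2).\tag{13}$$
Thus $M=M_c\sum_i\theta_i$. It remains to treat three cases: one interior bubble, one boundary bubble, and at least two bubbles. We drop the index $i$ in the first two.

**Step 3: a single interior bubble is impossible.** Let $G_0$ be the fundamental solution of $1-\Delta$ on $\mathbb R^d$, and write $v_n=G_0*\hat u_n+h_n$. We have
$$\nabla\hat u_n^m=\hat u_n\nabla v_n.\tag{14}$$
Integrating, and using that $\nabla G_0$ is odd, gives $\int\hat u_n\nabla h_n=0$.

Suppose that $\ell_n=\operatorname{dist}(x_n,\partial\Omega)\to0$. The function $G-G_0$ solves the homogeneous equation. By (7) and interior estimates, its rescaling therefore converges in $C^1$ to $E(x-y^*)$, also near the diagonal. Using (12) and $\varepsilon/\ell_n\to0$, we get
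$$\ell_n^{d-1}\nabla h_n\to M_c\nabla E(2e)\neq0$$
uniformly on $\operatorname{supp}\hat u_n$, for some unit vector $e$. This is a contradiction.

So $\ell_n\ge c$, and $h_n$ and $\nabla h_n$ are bounded on $\operatorname{supp}\hat u_n$. The function $r^{d-2}G_0(r)$ is decreasing: it is a multiple of $r^\nu K_\nu(r)$, where $K_\nu$ is the modified Bessel function and $\nu=(d-2)/2$. Testing (14) with $x-x_n$ therefore gives
$$-d\int\hat u_n^m=\frac12\iint(x-y)\cdot\nabla G_0(x-y)\,\hat u_n(x)\hat u_n(y)+O(1)\le-\frac{d-2}2\int\hat u_nv_n+C.$$
Thus $p\int\hat u_n^m-\frac12\int\hat u_nv_n\ge-C$. By (4), (12) and $\|v_n\|_1=M$, it follows that $\mathcal F(u_n)\ge-C$, contrary to assumption.

**Step 4: a single boundary bubble forces $H(x_n)\to0$.** Here $M=M_c/2$. Put $U_n=F(Y_n)\mathbf 1_{B_R}$ and $Q_n=E*U_n$. By (13),
$$\int U_n=M_c+O(\varepsilon^2).\tag{15}$$
The $U_n$ are even in $y_d$ and uniformly Lipschitz. Hence $|\nabla^lQ_n|\le C(1+|y|)^{2-d-l}$ for $l\le2$.

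Define $z_n$ in the chart by $z_n=\chi(\eta)\varepsilon^{2-d}Q_n(\eta/\varepsilon)$. It satisfies the Neumann condition. The Laplacian in the chart differs from the flat one by $O(|\eta|)\nabla^2+O(1)\nabla$, so
$$|(1-\Delta)(v_n-z_n)|\le C(\varepsilon+|x-x_n|)^{1-d}.$$
By (5), $|\nabla(v_n-z_n)|\le C\varepsilon^{2-d}$. With $a_n=Q_n(0)-Y_n(0)\to1$, we conclude that
$$Y_n=E*U_n-a_n+\rho_n\quad\text{on }B_R,\qquad\|\rho_n\|_{C^1(B_R)}\le C\varepsilon.\tag{16}$$
We now compute $\int U\,y\cdot\nabla\rho_n$ in two ways.

*First computation.* Let $\xi_n\to0$ be the barycentre of $U_n$, and set
$$\bar Y_n(y)=a_nY\big(a_n^{1/(d-2)}(y-\xi_n)\big),\qquad W_n=Y_n-\bar Y_n.$$
Then $\bar Y_n=E*F(\bar Y_n)-a_n$, and $F(\bar Y_n)$ has mass $M_c$ and barycentre $\xi_n$. Write $U_n-F(\bar Y_n)=q_nW_n$, where $q_n$ is supported in $B_R$ and $q_n\to F'(Y)$ uniformly. Then
$$W_n=E*(q_nW_n)+\rho_n\quad\text{on }B_R,\qquad\int(y-\xi_n)q_nW_n=0.$$

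We claim that $\|W_n\|_{L^\infty(B_R)}=O(\varepsilon)$. Otherwise $W_n/\|W_n\|_{L^\infty(B_R)}$ would converge uniformly, along a subsequence, to a nonzero $W$ with $W=E*(F'(Y)W)$ and $\int yF'(Y)W=0$. By Lemma 3, $W=\xi\cdot\nabla Y$. The last integral then equals $-M_c\xi$, so $W=0$. This proves the claim.

Consequently $W_n=E*(F'(Y)W_n)+\rho_n+o(\varepsilon)$. Multiply by $F'(Y)\Psi$ and integrate. By (11) and (15),
$$\int U\,y\cdot\nabla\rho_n=(d-2)\int F'(Y)W_n+o(\varepsilon)=(d-2)\Big(\int U_n-M_c\Big)+o(\varepsilon)=o(\varepsilon).\tag{17}$$

*Second computation.* Integrate the equation for $Y_n$ over a half-ball and reflect. By (8), for $r\le R$,
$$-\int_{\partial B_r}(I+2\varepsilon|y_d|A)\nabla Y_n\cdot\omega=\int_{B_r}U_n+O(\varepsilon^2),\qquad\omega=y/|y|.$$
Also $-\int_{\partial B_r}\partial_rQ_n=\int_{B_r}U_n$. Subtracting, and using (9), (16) and $Y_n\to Y$ in $C^1$, we obtain
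$$\int_{\partial B_r}\partial_r\rho_n=2\varepsilon c_dH(x_n)\,r^dY'(r)+o(\varepsilon)$$
uniformly in $r$. Therefore
$$\int U\,y\cdot\nabla\rho_n=2\varepsilon c_dH(x_n)\int_0^{r_*}r^{d+1}UY'\,dr+o(\varepsilon).$$
The last integral is strictly negative. By (17), $H(x_n)\to0$.

**Step 5: two or more bubbles imply instability.** On radial functions in $L^2(B_{r_*},dy/F'(Y))$, consider the continuous quadratic form
$$Q(g)=\int\frac{g^2}{F'(Y)}-\int g\,(E*g).$$
Fix $g$ with $\int g=1$. By (11), $\int F'(Y)\Psi=0$ and
$$Q(g+tF'(Y)\Psi)=Q(g)-2(d-2)t.$$
Take $g_1=g+tF'(Y)\Psi$ with $t$ large, and $g_2=-(\theta_1/\theta_2)g$. Then
$$\theta_1\int g_1+\theta_2\int g_2=0,\qquad\theta_1Q(g_1)+\theta_2Q(g_2)<0.$$
By density, we can keep both properties with radial $g_1,g_2\in C_c(B_{r_*})$.

Let $h_n$ equal $J^{-1}\varepsilon^{-d}g_i(\eta/\varepsilon)$ in the chart $\Phi_n^i$, $i=1,2$, and zero elsewhere. Then $\int h_n=0$. Use $mU^{m-2}=1/F'(Y)$, together with (5) and (7). The interaction between the two bubbles vanishes in the limit, and
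$$\varepsilon^{d-2}\Big(\int\phi''(u_n)h_n^2-\int h_nKh_n\Big)\to\theta_1Q(g_1)+\theta_2Q(g_2)<0.$$
So $u_n$ is unstable for large $n$. ∎

Suppose that $M$ is not an integer multiple of $M_c/2$, or that $M=M_c/2$ and $H>0$. By Proposition 7 there is $L$ such that all steady states of mass $M$ have $\mathcal F\ge-L$. By Lemma 4, every datum with $\mathcal L<-L$ gives an unbounded solution. Lemma 6 provides such data when $M\ge M_c/2$. This proves Theorem 1 for these masses.

## 5. The masses $jM_c/2$ with $j\ge2$

By Proposition 7, we can choose $L$ so that every steady state of mass $M$ with $\mathcal F<-L$ is unstable. Put $X=X_{M,L}$. We show that the data in $X$ with bounded solutions form a meagre set.

For data in $X$, Lemma 4 and Schauder theory give classical solutions up to $t=0$, with bounds on finite time intervals that are locally uniform in the data. By compactness and uniqueness, $(u,w)$ depends continuously on the data in $C([0,T];C^1(\bar\Omega)\times C(\bar\Omega))$.

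Let $C_0$ and $L_0^2$ be the mean-zero subspaces of $C(\bar\Omega)$ and $L^2(\Omega)$, and let $\Pi_0$ subtract the mean.

**Step 1: bounded solutions converge.** We use Simon's method [Si]. Let $u_*$ be as in Lemma 4. The $L^2$ gradient of $h\mapsto\mathcal F(u_*+h)$ is
$$\mathcal G(h)=\Pi_0\big(\phi'(u_*+h)-K(u_*+h)\big),$$
which is analytic near $0$ in $C_0$. Its derivative $\mathcal G'(0)$ is symmetric. On both $C_0$ and $L_0^2$ it is an isomorphism plus a compact operator, and the two kernels coincide.

Let $\Pi$ be the orthogonal projection onto this finite-dimensional kernel. Then $\mathcal N=\mathcal G+\Pi$ is an analytic diffeomorphism near $0$ in $C_0$. It is also bi-Lipschitz there for the $L^2$ norm, because $\mathcal N'(h)$ is close to $\mathcal N'(0)$ as an operator on $L^2_0$.

For small $h$, put $\tilde h=\mathcal N^{-1}(\Pi h)$. Since $\mathcal N(h)-\mathcal N(\tilde h)=\mathcal G(h)$,
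$$\|h-\tilde h\|_2+\|\mathcal G(\tilde h)\|_2\le C\|\mathcal G(h)\|_2,\qquad|\mathcal F(u_*+h)-\mathcal F(u_*+\tilde h)|\le C\|\mathcal G(h)\|_2^2.$$
Apply the finite-dimensional Łojasiewicz inequality to $\xi\mapsto\mathcal F(u_*+\mathcal N^{-1}\xi)$ on the kernel. For some $\theta\in(0,\frac12]$ and all small $\|h\|_\infty$, this gives
$$|\mathcal F(u_*+h)-\mathcal F(u_*)|^{1-\theta}\le C\|\mathcal G(h)\|_2.$$

Let $e(t)=\mathcal L(t)-\mathcal F(u_*)$. We may assume $e>0$, since otherwise the solution is eventually stationary. While $u$ is uniformly close to $u_*$, Poincaré's inequality gives $\|\mathcal G(u-u_*)\|_2\le C\sqrt{\mathcal D}$. By (3), $e^{1-\theta}\le C\sqrt{\mathcal D}$, so
$$\|u_t\|_{(H^1)'}\le C\sqrt{\mathcal D}\le-C\frac d{dt}e^\theta.$$
The $(H^1)'$ and $C^1$ topologies agree on the compact closure of the orbit. Starting from $t_n$ with $n$ large, the orbit therefore stays near $u_*$ and has finite length in $(H^1)'$. Hence $(u,w)\to(u_*,u_*)$ in $C^1\times C$. Since $\mathcal F(u_*)<-L$, the state $u_*$ is unstable.

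**Step 2: an expanding cone.** The difference $(h,k)=(u_1-u_2,w_1-w_2)$ of two solutions solves the no-flux problem
$$h_t=\operatorname{div}(\alpha\nabla h+\beta h-\gamma\nabla Kk),\qquad k_t=h-k,\tag{18}$$
where
$$\alpha=D(u_1),\qquad\beta=\frac{D(u_1)-D(u_2)}{u_1-u_2}\nabla u_2-\nabla v_1,\qquad\gamma=u_2.$$
The quotient is read as $D'(u_1)$ where $u_1=u_2$. By the $L^2$ energy estimate, (18) is well posed on $L^2\times L^2$, and its solution operators on bounded time intervals depend continuously in operator norm on $(\alpha,\beta,\gamma)\in L^\infty$. They preserve $\int h$, so they act on $Z=L_0^2\times L^2$.

At an unstable steady state $u_*$, the first equation of (18) becomes
$$h_t=\operatorname{div}\big(u_*\nabla(\phi''(u_*)h-Kk)\big).$$
Let $\Lambda$ be the inverse of the Neumann operator $-\operatorname{div}(u_*\nabla\,\cdot)$ on $L_0^2$. For $s\ge0$, the self-adjoint operator
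$$s\Lambda+\Pi_0\big(\phi''(u_*)-(1+s)^{-1}K\big)$$
is a compact perturbation of a positive definite operator. It has a negative direction for $s=0$ and is positive definite for large $s$. So for some $s>0$ it has a kernel element $h\ne0$. Then $e^{st}(h,h/(1+s))$ solves the linearized system.

The time-one map $T_*$ of that system thus has the eigenvalue $e^s>1$. By parabolic smoothing, $T_*$ differs from $(h,k)\mapsto(0,e^{-1}k)$ by a compact operator. We can therefore choose $\varrho\in(1,e^s)$ such that $T_*$ has no spectrum of modulus $\varrho$.

This gives an invariant splitting $Z=Z_+\oplus Z_-$ with $Z_+\ne\{0\}$, and an equivalent norm, such that for some $\delta>0$,
$$\|T_*z_+\|\ge(\varrho+\delta)\|z_+\|,\qquad\|T_*z_-\|\le(\varrho-\delta)\|z_-\|.$$
Every operator close enough to $T_*$ preserves the open cone $\mathcal C=\{\|z_-\|<\|z_+\|\}$, and on it multiplies $\|z_+\|$ by at least $\varrho$. Hence $(u_*,u_*)$ has a closed bounded neighbourhood $\mathcal U$ in $C^1\times C$ with the following property.

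> (∗) If two solutions with data in $X$ stay in $\mathcal U$ for all $t\ge T$, their difference at time $T$ is not in $\mathcal C$.

Indeed, their difference would otherwise be unbounded in $Z$.

**Step 3: the linearized flow has dense range.** Let $S$ be the solution operator of (18) on $[0,T]$ when the two solutions coincide. After time reversal, the adjoint system for $z=(\psi,\zeta)$ is
$$\psi_t=\operatorname{div}(\alpha\nabla\psi)-\beta\cdot\nabla\psi+\zeta,\qquad\partial_\nu\psi=0,\qquad\zeta_t=-\zeta+(\nabla K)^*(\gamma\nabla\psi).$$
It has the form $z'+\mathcal Az=\mathcal Bz$, where $\mathcal A=\operatorname{diag}(1-\operatorname{div}\alpha\nabla,\,1)$. Since $\alpha_t$, $\beta$ and $\gamma$ are bounded,
$$|\langle\mathcal A'z,z\rangle|+\|\mathcal Bz\|^2\le C\langle\mathcal Az,z\rangle.$$

Such systems have backward uniqueness [LM]. Indeed, at positive times with $z\ne0$, the quotient $\lambda=\langle\mathcal Az,z\rangle/\|z\|^2$ satisfies $\lambda'\le C\lambda$, and $(\log\|z\|^2)'\ge-C\lambda$. So $z$ cannot reach $0$ in finite time.

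Thus $S^*$ is injective, and $S$ has dense range in $L^2\times L^2$. Since $S$ preserves $\int h$, the set $S(Z)$ is dense in $Z$.

**Step 4: Baire's theorem.** By separability, the interiors of countably many neighbourhoods $\mathcal U_i$ from Step 2, with cones $\mathcal C_i$, cover all unstable steady states of mass $M$. For $T\in\mathbb N$, let $A_{i,T}\subset X$ be the closed set of data whose solutions stay in $\mathcal U_i$ for $t\ge T$. By Step 1, every datum in $X$ with a bounded solution lies in some $A_{i,T}$.

Suppose that $x$ is an interior point of $A_{i,T}$. By Step 3, there is a smooth $\xi\in Z$ satisfying the Neumann condition such that $S\xi\in\mathcal C_i$. The solutions with data $x+s\xi$ and $x$ differ at time $T$ by $sS\xi+o(s)$, by the continuous dependence of (18) on its coefficients. For small $s>0$, this contradicts (∗).

So every $A_{i,T}$ is nowhere dense. Since $X\ne\emptyset$ by Lemma 6, the proof of Theorem 1 is complete. ∎

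## 6. Radial solutions: proof of Theorem 2

Let $\sigma=|S^{d-1}|$, and define
$$a(t,r)=\int_{B_r}u,\qquad b(t,r)=\int_{B_r}w,\qquad g=b-\int_{B_r}v.$$
For $t>0$, the function $a$ is a classical solution of
$$a_t=\sigma r^{d-1}D(u)u_r+gu,\qquad u=\frac{a_r}{\sigma r^{d-1}}.\tag{19}$$
By (5), $g\ge b-C_0r^2$, with $C_0$ independent of time.

We argue by first contact. The *density* of a barrier $\underline a$ is $\underline u=\underline a_r/(\sigma r^{d-1})$. At a first interior contact with a lower barrier, we have $u=\underline u$, $u_r\ge\underline u_r$ and $a_t\le\underline a_t$. Hence at such a point
$$\underline a_t\ge\sigma r^{d-1}D(\underline u)\underline u_r+g\underline u.\tag{20}$$
For an upper barrier the inequality is reversed. At a corner of $\underline u$, either one-sided derivative may be used.

### Boundedness for $M\le M_c$

By (5), $v\ge c\|w\|_1\ge cM(1-e^{-t})$. So there is $T>0$ such that $e^{-t}w^0\le v$ for $t\ge T$. It follows that
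$$g(t,r)\le\int_0^te^{s-t}a(s,r)\,ds\qquad(t\ge T).\tag{21}$$

Let $\bar u(r)=\lambda^dU(\lambda r)$ and $\bar a=\int_{B_r}\bar u$. Since $U$ is nonincreasing, $\bar a\ge M_c\min\{1,(\lambda r/r_*)^d\}$. Choose $\lambda>r_*/R$ so large that $a\le\bar a$ for $t\le T$. Because $\bar u_r\le0$ and $D(z)\ge mz^{m-1}$,
$$\sigma r^{d-1}D(\bar u)\bar u_r+\bar a\bar u\le\sigma r^{d-1}(\bar u^m)_r+\bar a\bar u=0.$$

Fix $k>\|\bar u\|_\infty$ and $\delta>0$. A first contact of $a$ with $\bar a+\delta e^{kt}$ must have $t>T$ and $0<r<r_*/\lambda$, since $a\le M\le M_c$. There, (21) would give $k\delta e^{kt}\le\bar u\,\delta e^{kt}$, which is false. Letting $\delta\to0$, we get $a\le\bar a$ for all times.

Therefore $b\le Cr^d$. By (5) and Newton's theorem, $v\le C\,E*w\le C(E*w)(0)\le C$. The upper bound on $\mathcal L$ now bounds $\|u\|_m$, and Lemma 4 proves part 1.

### Unbounded solutions

Fix an unbounded radial solution.

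**Step 1: some mass concentrates for long times.** We claim that there is $\beta>0$ such that, for all $\rho\in(0,R)$ and $T>0$,
$$b(t,\rho)\ge\beta\quad\text{on some interval }[t_0,t_0+T],\quad t_0\ge1.\tag{22}$$
By (3) and (4),
$$p\|u\|_m^m+\tfrac12\|Ku-v\|_{H^1}^2\le C+\tfrac12\|Ku\|_{H^1}^2.$$
Split $u$ at radius $\rho$ and use (5). Applying (2) to the inner part and Newton's theorem to the outer part gives
$$\|Ku\|_{H^1}^2\le Ca(t,\rho)^{2/d}\|u\|_m^m+C_\rho.$$
Hence there is $\beta>0$, independent of $\rho$, such that $a(t,\rho)\le2\beta$ implies $\|v(t)\|_{H^1}\le C_\rho'$.

On the other hand,
$$p\|u\|_m^m\le C+\int uv\le C+C\|u\|_m^{m/2}\|v\|_{H^1}.$$
By Lemma 4, $\|v\|_{H^1}$ must be unbounded. For $t\ge s$ we have $w(t)\ge e^{s-t}w(s)$. Since $\|v\|_{H^1}^2=\int wKw$ and $G>0$, this gives $\|v(t)\|_{H^1}\ge e^{s-t}\|v(s)\|_{H^1}$.

So $a(t,\rho)>2\beta$ on arbitrarily long intervals. Since $b_t=a-b$, the claim (22) follows after discarding the first unit of time.

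**Step 2: a concentrated mass attracts the rest.** Suppose that $b(t,\rho)\ge\beta$ on $[t_0,t_0+T]$. We show that
$$a(t_0+t,r)\ge M-Ce^{-\kappa t}-M(\rho/r)^\alpha-C\rho^\alpha t\qquad(0\le t\le T,\ \rho\le r\le R),\tag{23}$$
where $\alpha,\kappa,C>0$ do not depend on $\rho$, $t_0$ or $T$.

Put $\psi(r)=M+e^{k|B_R|}-e^{k|B_r|}$ and
$$\underline a=M-e^{-\kappa t}\psi(r)-M(\rho/r)^\alpha-C_1\rho^\alpha t.$$
This lies strictly below $a(t_0+t,r)$ at $t=0$, at $r=\rho$ and at $r=R$. Its density is $n_1+n_2$, where
$$n_1=ke^{k|B_r|-\kappa t},\qquad n_2=\alpha M\sigma^{-1}\rho^\alpha r^{-d-\alpha}.$$
The right side of (20) equals
$$n_1\big[k\sigma^2r^{2d-2}D(\underline u)+g\big]+n_2\big[g-(d+\alpha)\sigma r^{d-2}D(\underline u)\big].$$

We have $g\ge\beta-C_0r^2$ and $D\ge1$. So the first bracket is at least $\beta/2$ for large $k$. For small $\kappa$, the first term is then at least $\kappa e^{-\kappa t}\psi$. Next,
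$$r^{d-2}D(\underline u)\le m(Cr^d+\alpha M/\sigma)^{m-1}.$$
For small $\alpha$, the second bracket is therefore nonnegative when $r$ is below a fixed radius. Beyond that radius, the second term is at least $-C\rho^\alpha$. Taking $C_1>C$ makes (20) impossible, which proves (23).

Combine (22) and (23), choosing first $T$ large and then $\rho$ small, and use $b_t=a-b$. We find that for all $M_1<M$ and $r_1\in(0,R)$ there is $t_1\ge1$ with
$$a(t_1,r_1)>M_1,\qquad b(t_1,r_1)>M_1.\tag{24}$$

**Step 3: a strictly contracting profile.** By part 1, $M>M_c$. Fix $\tau\in(1,M/M_c)$. For $\theta>0$ and $0<y_1<y_2<r_*$, define
$$n(y)=\begin{cases}\tau U(y_1)(y/y_1)^\theta,&0<y\le y_1,\\ \tau U(y),&y_1\le y\le y_2,\\ \tau U(y_2)(y_2/y)^{d+1},&y\ge y_2.\end{cases}$$
Put
$$N(y)=\int_{B_y}n,\qquad\Gamma=N+m\sigma y^{d-1}n^{m-2}n'.$$
We choose the parameters so that $\Gamma$ is positive on each piece.

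- On $(0,y_1)$, $\Gamma=N+\theta m\sigma(y^dn)^{m-1}>0$, and $\Gamma/N\to\infty$ as $y\to0$.
- On $(y_1,y_2)$, $\Gamma=N-\tau^{m-1}\int_{B_y}U$ is increasing. It is positive at $y_1$ if $\theta$ and $y_1$ are small, because $N(y_1)/\int_{B_{y_1}}U\to\tau>\tau^{m-1}$ as $\theta,y_1\to0$.
- On $(y_2,\infty)$, $\Gamma\ge N(y_1)-CU(y_2)^{m-1}$, which is positive for $y_2$ close to $r_*$.

For $y_2$ close to $r_*$ we also have $N(\infty)<M$. We can thus fix $\delta>0$ with
$$3\delta<N(\infty)<M,\qquad\Gamma\ge4\delta\ \text{ wherever }N\ge\delta.\tag{25}$$
Moreover, $y|n'|\le Cn$, $n\le Cy^{-d-1}$, and $yN'$ is bounded.

**Step 4: exponential collapse.** Choose $\gamma>0$ with $\gamma\sup_y yN'(y)\le\delta$. For a large $\lambda_0$, set
$$\lambda=\lambda_0e^{\gamma t},\qquad\underline a=N(\lambda r)-2\delta+\delta e^{-\gamma t},\qquad\underline u=\lambda^dn(\lambda r).$$
Apply (24) with $M_1=N(\infty)$ and $r_1=N^{-1}(\delta)/\lambda_0$, and shift $t_1$ to $0$. Then $a,b>\underline a$ initially. Also $a>\underline a$ at $r=0$ and $r=R$ for all times.

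As long as $a\ge\underline a$, we have
$$(b-\underline a)_t+(b-\underline a)\ge-\underline a_t\ge-\delta,$$
so $b\ge\underline a-\delta$. At a first contact, it follows that $g\ge N(\lambda r)-3\delta-C_0r^2$. There we also have $\underline a=a\ge0$, so $N(\lambda r)\ge\delta$.

Insert this in (20), and use (25) and $0\le D(z)-mz^{m-1}\le m$. We get
$$\gamma\sigma r^d\underline u-\gamma\delta e^{-\gamma t}\ge\underline u\,\big(\delta-Cr^{d-2}-C_0r^2\big).$$
Hence $\gamma\delta e^{-\gamma t}\le\underline u\,(Cr-\delta)$, with $C$ independent of $\lambda_0$. This forces $r\ge\delta/C$, where $\underline u\le C'/\lambda$. Thus $\gamma\delta\le C''/\lambda_0$, which is false for large $\lambda_0$.

Therefore $a\ge\underline a$ for all times. Choose $y_3$ with $N(y_3)=3\delta$. Then $a(t,y_3/\lambda)\ge\delta$, so $\|u(t)\|_\infty\ge ce^{d\gamma t}$. The upper bound is in Lemma 4.

Finally, $\liminf_{t\to\infty}b(t,\rho)\ge N(\infty)-3\delta>0$ for every $\rho\in(0,R)$. So (23) applies on $[t-T,t]$ for all large $t$, with $\beta$ independent of $\rho$. Let $t\to\infty$, then $\rho\to0$, then $T\to\infty$. This gives $a(t,r)\to M$ for every $r>0$, that is, $u(t)\rightharpoonup M\delta_0$. ∎
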